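\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{smallremark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Bk}{Bk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

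\begin{document}

\title{Normal forms of sporadic $\C^*$-embeddings into $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed curves in $\C^2$ which are isomorphic to $\C^*$ and meet every curve isomorphic to $\C^1$ at least twice. They form one discrete series and one exceptional curve. These are the curves listed by Borodzik and \.Zo\l\k{a}dek under a regularity assumption, which we do not need. Each such curve is brought to its normal form by exactly one automorphism of the plane. This turns the bounds of Koras, Palka and Russell on the type at infinity and on the self-intersection into exact values and, with the work of Cassou-Nogu\`es, Koras and Russell, completes the classification of closed embeddings of $\C^*$ into $\C^2$.
\end{abstract}

\maketitle

\section{Main result and discussion}

By the Abhyankar--Moh--Suzuki theorem, a closed curve in $\C^2$ isomorphic to $\C^1$ is an axis in suitable coordinates. The corresponding problem for $\C^*$ splits into two parts.

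\begin{definition}
Let $U\subset\C^2$ be a closed curve isomorphic to $\C^*$. A \emph{good asymptote} of $U$ is a curve $L\cong\C^1$ in $\C^2$ with $L\cdot U\leq 1$, the intersection being counted in $\C^2$. If there is none, $U$ is called \emph{sporadic}.
\end{definition}

Curves with a good asymptote are classified in \cite{CKR}. For sporadic curves, Koras, Palka and Russell proved the following. We write $\C^2=\PP^2\setminus L_\infty$ and denote by $\bar U$ the closure of $U$ in $\PP^2$. The type at infinity is recalled in \ref{not:res}.

\begin{theorem}[{\cite[1.3]{KPR}}]\label{thm:KPR}
If $U$ is sporadic then in some coordinates its two branches at infinity are disjoint, its type at infinity is $(1,\ti j)$ with $2\leq\ti j\leq 6$, and the proper transform of $\bar U$ on the minimal log resolution of $(\PP^2,\bar U+L_\infty)$ has self-intersection $-\gamma$ with $2\leq\gamma\leq5$.
\end{theorem}

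We determine all sporadic curves. Consider the following curves, parametrized by $t\in\C^*$:
\begin{align*}
U_n:&& x&=t^n(1+2t+2t^2), & y&=t^{-n}(1-2t+2t^2), && n=4,6,8,\ldots,\\
U_*:&& x&=t^6(1+3t+3t^2), & y&=t^{-6}(1-3t+6t^2).
\end{align*}

\begin{theorem}\label{thm:main}
The curves $U_4,U_6,U_8,\ldots$ and $U_*$ are sporadic. For every sporadic $U\subset\C^2$ there is exactly one curve in this list, and exactly one automorphism of $\C^2$, such that the automorphism maps $U$ onto that curve.
\end{theorem}

The optimal form of \ref{thm:KPR} follows.

\begin{corollary}\label{cor:sharp}
In any coordinates as in \ref{thm:KPR} one has $(\ti j,\gamma)=(3,2)$ if $U$ is equivalent to $U_4$, $(\ti j,\gamma)=(2,2)$ if $U$ is equivalent to $U_n$ with $n\geq6$, and $(\ti j,\gamma)=(2,3)$ if $U$ is equivalent to $U_*$.
\end{corollary}

Uniqueness of the automorphism also rules out twisted forms.

\begin{corollary}\label{cor:fields}
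Let $\Bbbk$ be a subfield of $\C$. A closed curve in $\mathbb{A}^2_\Bbbk$ whose complexification is sporadic is mapped onto one of the curves $U_n$, $U_*$ by a unique $\Bbbk$-automorphism of $\mathbb{A}^2_\Bbbk$.
\end{corollary}

\begin{smallremark}
The curves themselves are not new. Up to rescaling, inverting $t$ and exchanging the coordinates, they are cases (s) and (t) of \cite[Main Theorem]{BZ}, where the series is attributed to Cassou-Nogu\`es. The list in \cite{BZ} is obtained under a regularity condition, which remains a conjecture there. An unconditional classification was announced in \cite{KPR}. It is cited as a forthcoming article of Koras and Palka in \cite[Remark 4.17]{PP} and in \cite{Fre}, where the above list is used to prove that the real circle has only one polynomial embedding into the plane. As far as we know, no proof of the completeness of the list has appeared. Theorem \ref{thm:main} supplies one. The singular curves homeomorphic to $\C^*$, also studied in \cite{BZ}, are not treated here.
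\end{smallremark}

The proof starts from \ref{thm:KPR} and from the results of \cite{KPR} on the surface $Y$ obtained by a surgery along $U$. It is governed by the integer $\eps\leq3$ introduced there. If $\eps=3$, which plays the part of the regularity condition, there are few Hamburger--Noether pairs and we can solve the equations relating them (section \ref{sec:reg}). If $\eps\leq2$, the logarithmic tangent sheaf has non-zero second cohomology, and this forces $\kappa(Y)\geq0$ (\ref{prop:H2}). The tools for this step come from Flenner and Zaidenberg \cite{FZ} and from Hacking and Prokhorov \cite[3.1]{HP}. The logarithmic Bogomolov--Miyaoka--Yau inequality for $Y$ then applies, and it leaves a short list of cases, which we exclude in section \ref{sec:obs}. The series $U_n$ is singled out beforehand by an argument with roots of unity (\ref{prop:binomial}).

\section{Preliminaries}

\subsection{The log resolution}
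For snc divisors we use the terminology of \cite[\S2]{KPR}. In particular, $d(T)$ is the discriminant of $T$, $\Bk T$ is its bark, and $[b_1,\ldots,b_s]$ is a rational chain with self-intersections $-b_i$. If $T$ is of quotient type then $\Gamma(T)$ is its local fundamental group, whose abelianization has order $d(T)$. Otherwise $|\Gamma(T)|=\infty$. Statements of \cite{KPR} are numbered as in its arXiv version.

Until the end of section \ref{sec:obs}, $U$ is a sporadic curve and the coordinates are as in \ref{thm:KPR}.

\begin{notation}\label{not:res}
Let $\Phi\colon(\ov S',D'+E')\to(\PP^2,L_\infty+\bar U)$ be the minimal log resolution, with $E'$ the proper transform of $\bar U$. The Hamburger--Noether pairs of the branches at infinity $\lambda$ and $\ti\lambda$ are
$$\binom{c_1}{c_1},\binom{c_1}{p_1},\ldots,\binom{c_h}{p_h}\qquad\text{and}\qquad \underbrace{\binom{\ti c_1}{\ti c_1},\ldots,\binom{\ti c_1}{\ti c_1}}_{\ti j},\binom{\ti c_1}{\ti p_1},\ldots,\binom{\ti c_{\ti h}}{\ti p_{\ti h}},$$
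see \cite[\S2.3]{KPR}. Here $c_1=\lambda\cdot L_\infty>p_1$, $1\leq p_i\leq c_i$, $c_{i+1}=\gcd(c_i,p_i)$, and $c_h>p_h$ are coprime. The same holds for $\ti\lambda$. The numbers $1$ and $\ti j$ of initial pairs make up the \emph{type at infinity}.

Let $T_i$ and $\ti T_i$ be the last curves produced by $\binom{c_i}{p_i}$ and $\binom{\ti c_i}{\ti p_i}$. If $p_i<c_i$, a maximal twig of $D'+E'$ is attached to $T_i$. Its discriminant is $c_i/\gcd(c_i,p_i)$ and the square of its bark is $-(1-p_i/c_i)$ \cite[2.8]{KPR}. The curves $C=T_h$ and $\ti C=\ti T_{\ti h}$ are the two components of $D'$ meeting $E'$, and they are $(-1)$-curves. Their twigs are denoted by $Q_1$ and $\ti Q_1$.

Let $(\ov S',D'+E')\to(\ov S,D+E)$ be the snc-minimalization of \cite[2.4]{KPR}. By \cite[3.10]{KPR} it contracts only curves lying between $T_1$ and $\ti T_1$, and it does not touch $E'$, $C$, $\ti C$ or the maximal twigs. We keep the names of the surviving curves and write
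$$D=Q_1+C+Q_0+\ti C+\ti Q_1,\qquad Q=Q_0+Q_1+\ti Q_1+E,\qquad Y=\ov S\setminus Q.$$
The divisor $Q_0$ is an snc-minimal rational tree with at least two components (loc.\ cit.), and $Q$ has four connected components. Put
$$K=K_{\ov S},\quad \eps=2-(K+D+E)^2,\quad e=c_h=d(Q_1),\quad \ti e=\ti c_{\ti h}=d(\ti Q_1),\quad \Gamma=\Gamma(Q_0).$$
Finally, $\tau\in\{0,1,2\}$ counts how many of $p_h$, $\ti p_{\ti h}$ are equal to $1$.
\end{notation}

We have $E^2=-\gamma$ and $\chi(Y)=-1$. The components of $D$ form a basis of the unimodular lattice $\Pic\ov S$, so $\#Q=\rho(\ov S)-1$. Since $K\cdot(K+D+E)=2-\eps$, we have
\begin{equation}\label{eq:KQ}
K\cdot(K+Q)=4-\eps,\qquad (K+Q)^2=-4-\eps.
\end{equation}
For $i<h$ the curve $T_i$ meets $C$ only if $i=h-1$ and $p_h=1$. Hence
\begin{equation}\label{eq:branching}
T_i\text{ is a branching component of }Q_0\iff p_i<c_i\ \text{ and }\ p_{i+1}+\ldots+p_h\geq2.
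\end{equation}
The same holds for $\ti T_i$, and $Q_0$ has no other branching components.

We quote the following results.

\begin{lemma}\label{lem:quoted}\
\begin{enumerate}[(a)]
\item $\C^2\setminus U$ is of log general type and $\eps\leq3$ \cite[3.5, 3.6]{KPR}.
\item $2\eps+\gamma\leq7+\tau$ \cite[2.5]{KR}, \cite[3.2]{KPR}.
\item If $\gamma=2$ then $\kappa(Y)=-\infty$ \cite[4.1]{KPR}.
\item If $\kappa(Y)=-\infty$ then $Q_0$ is of quotient type or $Y$ has a $\C^1$-ruling without base points on $\ov S$ \cite[4.4]{KPR}.
\item If $\kappa(Y)\geq0$ then $(\ov S,Q)$ is almost minimal \cite[4.3]{KPR}. Hence $\cP=K+Q-\Bk Q$ is nef and the log BMY inequality \cite[2.3]{KPR} gives
$$0\leq\frac13\cP^2\leq\frac1e+\frac1{\ti e}+\frac1\gamma+\frac1{|\Gamma|}-1.$$
\end{enumerate}
\end{lemma}

\subsection{The parametrization}

\begin{notation}
Put $c=c_1$, $p=p_1$, $n=\ti c_1$ and
\begin{gather*}
a=c-n,\qquad b=n-p,\qquad N=a+b,\\
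J=\ti j-2,\qquad q=Jn+\ti p_1,\qquad \xi=N-q,\\
g=\gcd(c,p)=\gcd(N,n-b),\qquad \ti g=\gcd(\ti c_1,\ti p_1)=\gcd(n,q).
\end{gather*}
The pairs $\binom{c_i}{p_i}$ and $\binom{\ti c_i}{\ti p_i}$ with $i\geq2$ are called \emph{higher}. Their number is $r=h+\ti h-2$. The branch $\lambda$ has higher pairs if and only if $g>1$, and then $c_2=g$. Similarly for $\ti\lambda$. Put $P=\sum_{i\geq2}p_i$ and $R=\sum_{i\geq2}c_ip_i$, and define $\ti P$, $\ti R$ in the same way.
\end{notation}

\begin{lemma}\label{lem:param}
After an affine change of coordinates $U$ is parametrized by
$$x=t^nA(t),\qquad y=t^{-n}B(t),\qquad t\in\C^*,$$
where $A$ and $B$ are polynomials of degrees $a$ and $b$, and $B(0)\neq0$. Each of them has at least two non-zero roots, counted with multiplicity. There is a polynomial $\psi$ of degree at most $J$ such that $\ord_{t=0}(xy-\psi(1/y))=q$.
\end{lemma}

\begin{proof}
Neither branch is tangent to $L_\infty$, so we may assume that their tangent lines are $y=0$ for $\lambda$ and $x=0$ for $\ti\lambda$. Let $\lambda$ correspond to $t=\infty$. On $\lambda$ the functions $1/x$ and $y/x$ have orders $c$ and $c+p$, so $y$ has order $p$. On $\ti\lambda$ the function $z=1/y$ has order $n$, and the $\ti j$ initial pairs give an expansion $x/y=\alpha_2z^2+\ldots+\alpha_{\ti j}z^{\ti j}+z^{\ti j}w$, where $w$ has order $\ti p_1$. This gives the form of $x$ and $y$ and, after division by $z^2$, the last assertion. The assertion about the roots says that the axes are not good asymptotes.
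\end{proof}

In particular, $a,b\geq2$ and $N\geq4$. The following facts will be used without reference:
\begin{gather*}
n\geq g+b\geq g+2,\qquad n\geq2\ti g,\qquad N\geq Jn+\ti g+\xi,\\
ab=2N-4+(a-2)(b-2)\geq 2N-4\geq N.
\end{gather*}

\begin{lemma}
The following equations hold:
\begin{align}
P+\ti P&=\gamma+\xi,\label{eq:A}\\
R+\ti R&=\gamma+\xi n+ab,\label{eq:B}\\
r+J&=\gamma+\eps-3.\label{eq:C}
\end{align}
Moreover, $\gcd(e,\ti e)$ divides $\gamma$.
\end{lemma}

\begin{proof}
By \cite[2.6]{KPR} we have $h+\ti h+1+\ti j=\gamma+\eps+2$ and
\begin{align*}
2(c+n)+\gamma&=c+p+P+2n+q+\ti P,\\
(c+n)^2+\gamma&=c^2+cp+R+2n^2+nq+\ti R.
\end{align*}
Substitute $c=n+a$ and $p=n-b$. The divisibility follows from the last equation, because $e$ divides $c$ and $R$, while $\ti e$ divides $n$ and $\ti R$.
\end{proof}

\section{Basic results}

\subsection{Obstructions to deformations}

\begin{proposition}\label{prop:H2}
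If $\eps\leq2$ then $\kappa(Y)\geq0$ and $\gamma\geq3$.
\end{proposition}

\begin{proof}
Let $\cT=\cT_{\ov S}(-\log Q)$. The quotient $\cT_{\ov S}/\cT$ is the direct sum of the normal bundles of the components $Z$ of $Q$. Since $\chi(\cT_{\ov S})=2K^2-10$ and $K^2=10-\rho(\ov S)$, adjunction and \eqref{eq:KQ} give
$$\chi(\cT)=2K^2-10-\sum_Z(Z^2+1)=K\cdot(K+Q)+\#Q-\rho(\ov S)=3-\eps>0.$$
A global section of $\cT$ is tangent to the $(-1)$-curves $C$ and $\ti C$, so it generates a group of automorphisms of $\C^2\setminus U$. A variety of log general type has only finitely many automorphisms \cite[11.12]{Iit}, so $h^0(\cT)=0$. Therefore $h^2(\cT)>0$. By Serre duality there is a non-zero homomorphism
$$\eta\colon\cO_{\ov S}(-K)\to\Omega^1_{\ov S}(\log Q).$$

Suppose $\kappa(Y)=-\infty$. We consider the two cases of \ref{lem:quoted}(d). In the ruled case a general fiber $F\cong\PP^1$ satisfies $F\cdot Q=1$. Then $\Omega^1_{\ov S}(\log Q)|_F$ is an extension of $\cO_F(-1)$ by $\cO_F$, whereas $-K\cdot F=2$. So $\eta=0$; a contradiction.

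Thus $Q_0$ is of quotient type. The contraction $\pi\colon\ov S\to X$ of $Q$ is the minimal resolution of a projective rational surface of Picard rank one with quotient singularities. Both $K+Q-\pi^*K_X$ and $\pi^*K_X-K$ are effective. Because $\kappa(K+Q)=-\infty$, the divisor $K_X$ is neither ample nor numerically trivial. So $-K_X$ is ample and $-K$ is big. But by the Bogomolov--Sommese theorem \cite[6.9]{EV} an invertible subsheaf of $\Omega^1_{\ov S}(\log Q)$ has Iitaka dimension at most $1$; a contradiction.

Hence $\kappa(Y)\geq0$, and $\gamma\geq3$ by \ref{lem:quoted}(c).
\end{proof}

\subsection{The series $U_n$}

\begin{proposition}\label{prop:binomial}
If $xy=\alpha+\beta t^N$ for some $\alpha,\beta\in\C$ then $n$ is even, $n\geq4$, and rescaling $x$, $y$ and $t$ turns $U$ into $U_n$.
\end{proposition}

\begin{proof}
We have $\alpha\beta\neq0$ by \ref{lem:param}, so we may assume $AB=1-t^N$. Let $\mu_N$ be the group of $N$-th roots of unity, let $W\subset\mu_N$ be the set of the $a$ roots of $A$, and put $s_i=\sum_{\omega\in W}\omega^i$. For $\zeta\in\mu_N\setminus\{1\}$ consider the rational function
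$$f_\zeta(t)=\frac{x(\zeta t)}{x(t)}=\frac{y(t)}{y(\zeta t)}.$$
Its degree is $k(\zeta)=\#(W\setminus\zeta W)$, and $f_\zeta(0)=\zeta^n$, $f_\zeta(\infty)=\zeta^{n+a}$. It omits the value $1$ on $\C^*$, because the parametrization is injective.

If $\zeta$ is primitive then $\zeta W\neq W$, so $f_\zeta$ is non-constant and takes the value $1$ at $0$ or at $\infty$. Hence $N$ divides $n$ or $n+a$. It follows that every $f_\zeta$ takes the value $1$ at $0$ or at $\infty$, and at both points exactly when $\zeta^a=1$. Expand $\log f_\zeta$ at these points and use $s_{-i}=\bar s_i$. We find that the local degree of $f_\zeta$ at each of them is
$$\delta(\zeta)=\min\{i\geq1:(\zeta^i-1)s_i\neq0\}<\infty.$$
Counting the preimages of $1$ we get
\begin{equation}\label{eq:kzeta}
k(\zeta)=\delta(\zeta)\ \text{ if }\zeta^a\neq1,\qquad k(\zeta)=2\delta(\zeta)\ \text{ if }\zeta^a=1.
\end{equation}

For $i\geq0$ the set $H_i=\{1\}\cup\{\zeta:\delta(\zeta)>i\}$ is a subgroup of $\mu_N$, and $H_0=\mu_N$. By \eqref{eq:kzeta}, on $\mu_N\setminus\{1\}$ the function $k$ is the sum of the characteristic functions of the subgroups $H_i$ and $H_i\cap\mu_a$, $i\geq0$. The elements $\zeta\neq1$ of a non-trivial subgroup sum to $-1$. Therefore
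$$|s_1|^2=\sum_{\zeta\in\mu_N}\#(W\cap\zeta W)\,\zeta=-\sum_{\zeta\neq1}k(\zeta)\zeta>0.$$
So $\delta(\zeta)=1$ for all $\zeta\neq1$.

Now take $\zeta=\exp(2\pi\sqrt{-1}/N)$. Then $k(\zeta)=1$, so $W$ consists of consecutive powers of $\zeta$. Hence $k(\zeta^j)=\min\{j,a,b\}$ for $1\leq j\leq N/2$. From $k(\zeta^2)=2$ and \eqref{eq:kzeta} we get $N=2a$. If $a\geq3$ then $k(\zeta^3)=3$, contrary to \eqref{eq:kzeta}. Thus $a=b=2$ and $n$ is even, with $n>b$. After rescaling, $A=1+2t+2t^2$ and $B=A(-t)$.
\end{proof}

Until the end of section \ref{sec:obs} we assume that $xy$ is not of the form $\alpha+\beta t^N$. If $J=0$ then $xy-\psi$ is a polynomial of degree $N$ and order $q$, so $q<N$. Thus
\begin{equation}\label{eq:alt}
\xi\geq1\qquad\text{or}\qquad J\geq1.
\end{equation}

\subsection{An identity for $\xi\geq1$}
Put $M=\max\{g,\ti g\}$ and $\Delta=\sum v(M-u)$, the sum being taken over the higher pairs $\binom uv$. Every summand is non-negative. Assuming $\xi\geq1$, define integers $k,l\geq1$ and $\theta\geq0$ as follows.
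\begin{enumerate}[(I)]
\item If $\ti g\geq g$ then $q=kM$, $n=lM$ and $\theta=(a-2)(b-2)$. Here $l\geq2$.
\item If $g>\ti g$ then $N=kM$, $n=lM+b$ and $\theta=(b-2)(a+\xi-2)$.
\end{enumerate}

\begin{lemma}\label{lem:star}
Assume $\xi\geq1$ and put $w=\gamma-2k-\xi(l-1)$. Then
\begin{equation}\label{eq:star}
wM=\gamma+2\xi-4+\theta+\Delta.
\end{equation}
If $\gamma\leq3$ then $k=l=1$ and $w=\gamma-2$. Whenever $k=l=1$, case \textup{(II)} holds and
\begin{equation}\label{eq:kl1}
g=M=N\geq4,\qquad n=g+b,\qquad q=g-\xi,\qquad J=0.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:A} by $M$ and subtracting \eqref{eq:B} gives $\gamma(M-1)=\xi(n-M)+ab+\Delta$. In case (I) substitute $ab=2(kM+\xi-2)+\theta$. In case (II) substitute $\xi b+ab=2(kM+\xi-2)+\theta$. This proves \eqref{eq:star}. Its right side is at least $\gamma-2$, so for $\gamma\leq3$ we get $w\geq\gamma-2$, that is, $k=l=1$. The rest is immediate, since $q<n$ means $J=0$.
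\end{proof}

\section{The case $\eps=3$}\label{sec:reg}

Assume $\eps=3$. By \ref{lem:quoted}(b) and \eqref{eq:C},
$$r+J=\gamma,\qquad\text{and either }\gamma=2,\text{ or }\gamma=3\text{ and }\tau=2.$$

\begin{lemma}\label{lem:regxi}
$\xi\geq1$.
\end{lemma}

\begin{proof}
Suppose $\xi\leq0$. Then $J\geq1$ by \eqref{eq:alt}, so $r\leq2$. In each case we compute $\xi$ from \eqref{eq:A} and $ab$ from \eqref{eq:B}.

If $r=0$ then $J=\gamma=-\xi$ and $ab=\gamma(n-1)<N$, which is impossible.

Suppose the only higher pair is $\binom u1$. Then $J=\gamma-1=-\xi$ and $ab=J(n-1)+u-1$, while $N\geq J(n-1)+\ti g$. Hence $N-4\leq ab-N\leq u-1-\ti g$. So the pair belongs to $\lambda$, $u=g$ and $\ti g=1$. Since $N\geq n>g$, we have $N\geq2g$. It follows that $g=2$, $N=n=4$, $J=1$ and $q=5$. By \ref{lem:param} the polynomial $xy$ of degree $4$ is constant modulo $t^4$, contrary to our assumption.

Suppose each branch has one higher pair. Then $\gamma=3$, $J=1$ and the pairs are $\binom g1$, $\binom{\ti g}1$. We get $\xi=-1$, $ab=n+g+\ti g-3$ and $N\geq n+\ti g-1>n$. Again $N-4\leq g-2$ and $N\geq2g$, so $N=4$. This contradicts $N>n\geq4$.

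Because $\xi\leq0$, two cases remain. Either $\gamma=2$ and the only higher pair is $\binom u2$, or $\gamma=3$ and the higher pairs are $\binom u2,\binom21$, on the same branch. In both cases $\xi=0$ and $ab\leq2u-1$. But $u\in\{g,\ti g\}$ divides $N=q$, and $q>n>u$. So $ab\geq2N-4\geq4u-4\geq2u$; a contradiction.
\end{proof}

\begin{proposition}\label{prop:reg}
If $\eps=3$ then $\gamma=3$, $J=0$, and rescaling $x$, $y$ and $t$ turns $U$ into $U_*$.
\end{proposition}

\begin{proof}
By \ref{lem:regxi} and \ref{lem:star}, the relations \eqref{eq:kl1} hold, so $r=\gamma$. If $\gamma=2$ then \eqref{eq:star} gives $\xi=1$ and $\Delta=0$. Then all higher pairs are of the form $\binom gv$ and the sum of their $v$'s is $3<g$. This forces $r=1$; a contradiction. Thus $\gamma=r=3$, $\tau=2$ and
\begin{equation}\label{eq:g3}
g=2\xi-1+\theta+\Delta.
\end{equation}
If $\ti h=1$ then $q=\ti p_1=1$ and $\xi=g-1$, so \eqref{eq:g3} gives $g\leq3$, which is false. So both branches have higher pairs. By \eqref{eq:A} these are $\binom e1$, $\binom{\ti e}1$ and one more pair $\binom u{\xi+1}$.

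If this last pair belongs to $\ti\lambda$ then $\ti e\leq\xi+1$ and $\Delta\geq(\xi+1)(g-\ti g)+g-\ti e\geq g$, contrary to \eqref{eq:g3}. So it belongs to $\lambda$ and $u=g$. Then $e\leq\xi+1$ and $\ti e\leq q=g-\xi$, hence $\Delta=2g-e-\ti e\geq g-1$. Now \eqref{eq:g3} gives $\xi=1$, $\theta=0$ and $\ti e=g-1$. Thus $b=2$, and $g-1$ divides $n=g+2$. We obtain
$$g=4,\qquad a=b=2,\qquad n=6,\qquad q=3,\qquad (c_1,p_1,c_2,p_2)=(8,4,4,2).$$

By \ref{lem:param} we may write $A=1+a_1t+a_2t^2$ and $B=1+b_1t+b_2t^2$. Since $q=3$, we have $b_1=-a_1$ and $b_2=a_1^2-a_2$. Moreover $a_1\neq0$, as otherwise $x$ and $y$ would be even functions of $t$. The function $xy^2$ is a coordinate on the curve $T_1$ produced by $\binom84$, so $p_2=2$ means that $xy^2=\mathrm{const}+O(t^{-2})$ at $t=\infty$. This reads $a_1/a_2+2b_1/b_2=0$, that is, $b_2=2a_2$. Hence $a_1^2=3a_2$. Rescaling $t$ so that $a_1=3$ gives $U_*$.
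\end{proof}

\section{The case $\eps\leq2$}\label{sec:obs}

We assume $\eps\leq2$ and derive a contradiction. By \ref{prop:H2}, \ref{lem:quoted}(e) and \eqref{eq:C} we have $\gamma\in\{3,4,5\}$, $r+J\leq\gamma-1$ and
\begin{equation}\label{eq:BMY}
\frac1e+\frac1{\ti e}+\frac1\gamma+\frac1{|\Gamma|}\geq1.
\end{equation}

\subsection{The divisor $Q_0$}

\begin{lemma}\label{lem:fork}
If $Q_0$ is not a chain then $|\Gamma|\geq8$. If moreover $2\in\{e,\ti e\}$ then $|\Gamma|\geq24$.
\end{lemma}

\begin{proof}
We may assume that $Q_0$ is a fork of quotient type. By the classification of quotient singularities \cite{Bri} we have $|\Gamma|\geq8$, and $|\Gamma|<24$ is possible only if $Q_0$ consists of $(-2)$-curves. Suppose this is so and, say, $e=2$. Then $\Bk Q_0=Q_0$, $\Bk Q_1=Q_1$ and $\Bk E=\frac2\gamma E$. Hence $\cP\cdot C=K\cdot C+1-\frac2\gamma<0$, although $\cP$ is nef.
\end{proof}

\begin{lemma}\label{lem:chain}
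If $Q_0$ is a chain then $P=\ti P=1$, $\gamma\geq4$ and $|\Gamma|\geq21$.
\end{lemma}

\begin{proof}
We first compute $d_0=d(Q_0)\leq|\Gamma|$. Consider the basis of $\Pic\ov S'$ dual to the components of $D'$, and let $C^\vee$, $\ti C^\vee$ be its members corresponding to $C$, $\ti C$. Then $E'=C^\vee+\ti C^\vee$. We have $C^\vee=c\,\Phi^*L_\infty-\sum m_i\mathcal E_i$, where the $m_i$ are the successive multiplicities of $\lambda$ and the $\mathcal E_i$ are the total transforms of the exceptional curves. A similar formula holds for $\ti C^\vee$. As $\sum m_i^2=c^2+cp+R$, it follows that
$$C^\vee\cdot\ti C^\vee=cn,\qquad (C^\vee)^2=\varphi-cn,\qquad(\ti C^\vee)^2=-\gamma-\varphi-cn,$$
where $\varphi=bc-R$. Since $d(D')=-1$, Jacobi's formula for complementary minors gives
$$e\ti e\,d_0=d(D'-C-\ti C)=(C^\vee\cdot\ti C^\vee)^2-(C^\vee)^2(\ti C^\vee)^2=\varphi(\varphi+\gamma)-\gamma cn.$$
By \eqref{eq:B}, $\varphi+\gamma=n(b-\xi)+\ti R$.

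By \eqref{eq:branching} we have $P,\ti P\leq1$. So $R=eP$, $\ti R=\ti e\ti P$ and $\xi=P+\ti P-\gamma<0$, and hence $J\geq1$. Put $m=c/e$ and $\ti m=n/\ti e$. Using $b\geq2$ we get
$$d_0\geq(2m-P)\bigl(\ti m(\gamma+2-P-\ti P)+\ti P\bigr)-\gamma m\ti m.$$

\emph{Case 1: $P=\ti P=0$.} Here $e=c$, $\ti e=n\geq3$ and $d_0\geq\gamma+4\geq7$. Since $ab=\gamma(n-1)\geq6$, we have $c\geq6$. Thus \eqref{eq:BMY} fails.

\emph{Case 2: $P=0$, $\ti P=1$.} Here $e=c\geq2\ti g+2$, $\ti e=\ti g$, $\ti m\geq2$ and $d_0\geq(\gamma+2)\ti m+2$. So \eqref{eq:BMY} forces $\ti g=2$ and $\gamma=3$. Then $n\geq4$ is even and $ab=2n-1$. As $7$ and $11$ are prime, we get $n\geq8$, $c\geq11$ and $d_0\geq22$. Again \eqref{eq:BMY} fails.

\emph{Case 3: $P=1$, $\ti P=0$.} Here $e=g$, $\ti e=n\geq g+2$, $m\geq2$ and $d_0\geq(\gamma+2)m-\gamma-1$. For $g\geq4$ we have $d_0\geq6$, and for $g=3$ we have $m\geq3$ and $d_0\geq11$. Both contradict \eqref{eq:BMY}. So $g=2$, and
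$$a\equiv b\equiv n\pmod 2,\qquad ab=(\gamma-1)(n-1)+1,\qquad d_0\geq\tfrac12(\gamma+2)n+1.$$
If $\gamma\geq4$ then \eqref{eq:BMY} gives $n\in\{4,5\}$, so $ab\in\{10,13,17\}$. None of these is a product of two integers $\geq2$ of the same parity. So $\gamma=3$, and \eqref{eq:BMY} gives $n\leq8$. Now $ab=2n-1$, so $n$ is odd, and we obtain $n=5$, $a=b=3$, $q=8$ and $J=1$.

By \ref{lem:param}, $AB\equiv\alpha+\alpha't^5/B\pmod{t^8}$ for some $\alpha,\alpha'\in\C$. We have $\alpha\neq0$, since $AB$ has order at most $1$ at $0$. Then $1/B\equiv A/\alpha\pmod{t^5}$. With $\alpha''=\alpha'/\alpha$ we get
$$A\cdot(B-\alpha''t^5)=\alpha+\beta t^8$$
for some $\beta$, because the left side has degree at most $8$. The left side has roots, so $\beta\neq0$ and $\alpha''\neq0$. Comparing the coefficients of $t^7$ shows that the three roots of $A$ sum to zero. They have equal absolute values, so they form an equilateral triangle centered at $0$. But their ratios are $8$-th roots of unity; a contradiction.

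\emph{Case 4: $P=\ti P=1$.} Here $\gamma\geq r+J+1\geq4$. We have $N\geq n+\ti g-3>g$, so $N\geq2g$ and $m=(N+p)/g\geq3$. Therefore $d_0\geq\gamma\ti m(m-1)+2m-1\geq21$.
\end{proof}

\subsection{The last pairs}

\begin{lemma}
$\gamma\neq3$.
\end{lemma}

\begin{proof}
Suppose $\gamma=3$. By \ref{lem:chain}, $Q_0$ is not a chain, so $r\in\{1,2\}$. By \ref{lem:fork} and \eqref{eq:BMY} we have $1/e+1/\ti e\geq13/24$. Thus $2\in\{e,\ti e\}$, or one of $e,\ti e$ is $3$ and the other is at most $4$.

If $r=1$ then the higher pair $\binom uv$ has $u>v\geq2$. One of $e,\ti e$ equals $u\geq3$ and the other is at least $n\geq5$; a contradiction.

So $r=2$ and $J=0$. Hence $\xi\geq1$, and \eqref{eq:kl1} and \eqref{eq:g3} hold by \ref{lem:star}. One higher pair is $\binom g{p_2}$. Let $\binom uv$ be the other one, so that $\Delta=v(g-u)$. If it belongs to $\lambda$ then $\ti g=1$ and $\ti e=n\geq6$, so $u=e=2$. If it belongs to $\ti\lambda$ then $e=g\geq4$ and $u=\ti g=\ti e$, so $u=2$ or $(g,u)=(4,3)$.

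Suppose $u=2$. Then $\ti g\leq2$ and $v=1$, and \eqref{eq:g3} gives $2\xi+\theta=3$. So $\xi=\theta=1$ and $(a,b)=(2,3)$. Then $n=8$, $q=4$ and $\ti g=4$; a contradiction. Suppose $(g,u)=(4,3)$. Then $\theta=0$, and $\xi=1$ because $3$ divides $q=4-\xi$. Now \eqref{eq:g3} gives $v=3$, although $v<u$.
\end{proof}

\begin{lemma}\label{lem:23}
$\{e,\ti e\}=\{2,3\}$, $|\Gamma|\geq21$ and $h,\ti h\geq2$.
\end{lemma}

\begin{proof}
We now have $\gamma\in\{4,5\}$. Since $\gcd(e,\ti e)$ divides $\gamma$, the numbers $e$ and $\ti e$ are not both $3$. So \eqref{eq:BMY} and $|\Gamma|\geq8$ imply that one of them is $2$. Hence $|\Gamma|\geq21$ by \ref{lem:fork} and \ref{lem:chain}. By \eqref{eq:BMY} the other one is at most $4$, and if it is even then $\gamma=4$.

Suppose both are even. Then each of $Q_1$, $\ti Q_1$ is $[2]$, $[4]$ or $[2,2,2]$. Let $V$ be the reduced divisor consisting of $E$ and the end components of these two chains. It has even intersection with every component of $D$, so $V=2L$ for some $L\in\Pic\ov S$. If $4\in\{e,\ti e\}$ then $V^2=-10$ is not divisible by $4$. If $e=\ti e=2$ then $V^2=-8$ and $K\cdot V=2$, so $L\cdot(L+K)=-1$ is odd. Both are impossible.

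Finally, $h=1$ would give $e=c\geq5$. So $g\geq2$ and $n\geq4$, which excludes $\ti h=1$.
\end{proof}

Thus the last pairs of the two branches are $\binom21$ and $\binom3\nu$, in some order, with $\nu\in\{1,2\}$. The other $r-2$ higher pairs $\binom uv$ are called \emph{middle}. They satisfy $v\geq2$. By \eqref{eq:C} and \ref{lem:quoted}(b),
\begin{equation}\label{eq:count}
r+J\leq\gamma-1,\qquad\text{and }\ r+J=4\ \text{ implies }\ \gamma=5,\ \nu=1.
\end{equation}

\begin{lemma}\label{lem:sigma}
Assume $\gamma=5$ and put $\sigma=\frac pc+\frac qn+\sum\frac vu$, the sum being taken over the middle pairs. Then
$$\sigma\geq\frac{27}{10}-\frac3{|\Gamma|}>2\ \text{ if }\nu=1,\qquad\qquad\sigma\geq\frac{61}{30}-\frac3{|\Gamma|}>\frac{11}6\ \text{ if }\nu=2.$$
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the barks of the maximal twigs of $D+E$ contained in $Q_0$. These twigs come from $\binom{c_1}{p_1}$, $\binom{\ti c_1}{\ti p_1}$ and the middle pairs. Hence $-Z^2=r+J-\sigma=\eps+2-\sigma$. The support of $Z$ lies in the negative definite support of $\Bk Q_0$, and $Z\cdot(\Bk Q_0-Z)=0$. So $-\Bk^2Q_0\geq-Z^2$.

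One of $Q_1,\ti Q_1$ is $[2]$, and the other is $[2,2]$ if $\nu=1$ and $[3]$ if $\nu=2$. The values of $-\Bk^2$ on $E$ and on these two chains are $\frac45$, $2$ and $\beta$, where $\beta=2$ if $\nu=1$ and $\beta=\frac43$ if $\nu=2$. By \eqref{eq:KQ} and \ref{lem:quoted}(e),
$$\frac45+\beta-\sigma\leq(K+Q)^2-\Bk^2Q=\cP^2\leq\frac1{10}+\frac3{|\Gamma|}.$$
The strict inequalities follow from $|\Gamma|\geq21$.
\end{proof}

\subsection{The remaining cases}

\begin{lemma}\label{lem:xineg}
$\xi\leq0$.
\end{lemma}

\begin{proof}
Suppose $\xi\geq1$. Put $\Delta'=(\nu-1)(M-3)+\sum v(M-u)$, the sum being taken over the middle pairs. Then $M\geq3$, $\Delta'\geq0$ and $\Delta=2M-5+\Delta'$. So \eqref{eq:star} becomes
\begin{equation}\label{eq:star2}
(w-2)M=\gamma+2\xi-9+\theta+\Delta'.
\end{equation}
The right side is at least $-3$. If $w\leq1$ then $w=1$, $M=3$, $\gamma=4$ and $\xi=1$, so $k=1$ and $l=2$. In case (II) this gives $N=3$. In case (I) it gives $n=6$ and $a=b=2$, so $g=4>M$. Both are impossible. Hence $w\geq2$. It follows that $k=1$, and that either $l=1$ or $(l,\xi,\gamma)=(2,1,5)$.

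\emph{Case 1: $(l,\xi,\gamma)=(2,1,5)$.} Now $\theta+\Delta'=2$. Since $e$ divides $N$ and $\ti e$ divides $q=N-1$, we have $N\equiv3$ or $4\pmod6$. In case (I) we have $M=N-1$ and $g=\gcd(N,b+2)$. Here $a\neq2$, because $g\leq M$. In case (II) we have $M=N$ and $\ti g=\gcd(N-1,b+2)$. In both cases $M\geq4$.

If $\theta\in\{1,2\}$ then $N\in\{5,6,7\}$, which is excluded. So $\theta=0$, $\Delta'=2$ and $b=2$. Then the smaller of the coprime numbers $g,\ti g$ is $2$ or $4$. So $M$ is an odd multiple of $3$, and $M\geq9$. Every higher pair $\binom uv$ then has $u=M$ or $u\leq M-5$. Hence $\Delta'=0$ or $\Delta'\geq5$; a contradiction.

In the next two cases \eqref{eq:kl1} holds. So $g$ is a proper multiple of $e$, and $\binom g{p_2}$ is a middle pair.

\emph{Case 2: $l=1$, $\gamma=4$.} By \eqref{eq:count} there is no other middle pair, so \eqref{eq:star2} reads
$$2\xi+\theta+(\nu-1)(g-3)=5,\qquad\text{where }\theta=(b-2)(a+\xi-2).$$
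Let $\nu=1$. Then $\xi=2$ would give $(b-2)a=1$. So $\xi=1$ and $(b-2)(a-1)=3$, whence $g=7$, which is not a multiple of $e$. Let $\nu=2$. Then $2\xi+\theta+g=8$, so $g\in\{4,6\}$. For $g=4$ we get $e=2$, $\theta=0$, $\xi=2$ and $q=2$. For $g=6$ we get $\xi=1$ and $q=5$. In neither case does $\ti e$ divide $q$.

\emph{Case 3: $l=1$, $\gamma=5$.} Now $g=2\xi-4+\theta+\Delta'$, and there are at most two middle pairs. Suppose $g=4$. Then $\theta=0$ and $\ti e=3$, so $q=3$, $\xi=1$ and $\Delta'=6$. A middle pair with $u\neq4$ is $\binom22$ or $\binom33$, and there is at most one such pair. Hence $\Delta'\leq5$; a contradiction.

So $g\geq6$. We have $p/c=1/2$ and $q/n<1-\xi/g$. By \eqref{eq:A} the sum of the $v$'s of the middle pairs is $\xi+4-\nu$. If all middle pairs have $u=g$ then
$$\sigma<\frac32+\frac{4-\nu}g\leq\frac32+\frac{4-\nu}6,$$
contrary to \ref{lem:sigma}. So there is a second middle pair, with $u<g$. By \eqref{eq:count} we have $\nu=1$, and hence $p_2\leq\xi+1$. By \eqref{eq:branching}, $T_1$ and one of $T_2$, $\ti T_1$ are branching components of $Q_0$, so $|\Gamma|=\infty$. But
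$$\sigma<\frac12+\Bigl(1-\frac\xi g\Bigr)+\frac{\xi+1}g+1\leq\frac83<\frac{27}{10},$$
again contrary to \ref{lem:sigma}.
\end{proof}

\begin{proposition}\label{prop:obs}
The case $\eps\leq2$ does not occur.
\end{proposition}

\begin{proof}
By \ref{lem:xineg} and \eqref{eq:alt} we have $\xi\leq0$ and $J\geq1$, so $r\in\{2,3\}$. Note that $\{g,\ti g\}=\{2,3\}$ implies $n\geq6$.

\emph{Case 1: $r=2$.} Then $\{g,\ti g\}=\{2,3\}$, $\xi=1+\nu-\gamma$ and $ab=2+3\nu-\gamma-\xi n$.

Let $\xi=-1$. Then $(\gamma,\nu)=(4,2)$ and $N\geq n+1$. So $n+4=ab\geq2N-4\geq2n-2$, which gives $n=6$ and $N=7$. But $g$ divides $N$; a contradiction.

Let $\xi=-3$. Then $(\gamma,\nu)=(5,1)$ and $ab=3n$. Since $3$ divides $N$ or $q=N+3$, it divides $N$. Hence it divides $a$, $b$ and $n$, and so both $g$ and $\ti g$; a contradiction.

Let $\xi=-2$. Then $(\gamma,\nu,ab)$ is $(4,1,2n+1)$ or $(5,2,2n+3)$. So $a$ and $b$ are odd, and $3(N-3)\leq ab\leq2n+3$. As $N\geq n$, this gives $6\leq n\leq N\leq12$. If $g=2$ then $n$ is an odd multiple of $3$, so $n=9$, $ab=21$ and $N=10$. If $g=3$ then $6$ divides $N$. Here $N=6$ would give $ab=9<2n$, so $N=12$, $ab=27$ and $n=12$. In both cases $\gamma=5$, $\nu=2$, $q/n\leq4/3$ and $p/c=p/(p+N)<1/2$. So $\sigma<11/6$, contrary to \ref{lem:sigma}.

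\emph{Case 2: $r=3$.} By \eqref{eq:count}, $\gamma=5$ and $\nu=1$. Let $\binom uv$ be the middle pair. Then $\xi=v-3$, so $v\in\{2,3\}$, and $ab=uv-\xi n$.

Let $v=3$. Then $\{g,\ti g\}=\{u,2\}$ and $3$ divides $u$. Also $u$ divides $N=q$, and $q>n>u$. So $3u=ab\geq2N-4\geq4u-4$, which gives $u=3$ and $N=6$. This contradicts $N>n\geq6$.

Let $v=2$. Then $\{g,\ti g\}=\{u,3\}$, $u$ is even, $q=N+1$ and $ab=n+2u$. If $\ti g=u$ then $N\geq n+u-1$, so $ab\geq2N-4$ gives $n\leq6$. Hence $u=2$, $n=6$ and $N=7$, which is not divisible by $g=3$. Thus $g=u$ and $\ti g=3$. Then $N\geq n+2$, $N\geq2u$ and
$$(a-2)(b-2)+(N-n-2)+(N-2u)=2.$$
The three terms are non-negative and the second is divisible by $3$, so $N=n+2$. Since $N$ and $n-b$ are even, so are $n$, $b$ and $a$. The first term is therefore divisible by $4$, so it vanishes. Thus $N=2u+2$, and $u=2$ because $u$ divides $N$. We get $n=4$, which is not divisible by $\ti g=3$.
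\end{proof}

\section{The normal forms}

\begin{lemma}\label{lem:emb}
The parametrizations of $U_n$ and $U_*$ are closed embeddings.
\end{lemma}

\begin{proof}
They are proper, so we have to show that they are injective immersions. Write $x=t^nA$ and $y=t^{-n}B$, with $n=6$ for $U_*$.

On $U_n$ we have $xy=1+4t^4$. So the parametrization is an immersion, and two parameters with the same image are $t$ and $\zeta t$ with $\zeta^4=1$. Then $A(t)=\zeta^nA(\zeta t)$ and $B(t)=\zeta^nB(\zeta t)$, where $\zeta^n=\pm1$. For $\zeta=-1$ the first equation fails. For $\zeta^2=-1$ their sum gives $2+4t^2=\pm(2-4t^2)$, which is impossible for $t\neq0$.

On $U_*$ consider the regular functions
$$f_1=\tfrac19(xy-1)=t^3+2t^4,\qquad f_2=yf_1^2-12f_1-1=t-2t^2.$$
Their derivatives have no common zero. Distinct parameters with the same value of $f_2$ are $t$ and $\frac12-t$, and
$$f_1(t)-f_1(\tfrac12-t)=(t-\tfrac14)B(t).$$
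So only the two roots of $B$ could have the same image. At these roots $t^3(1+2t)=-\frac19$, $(1+2t)^2=\frac13(1+18t)$ and $A=\frac12(1+9t)$. Hence $x=\frac{1+9t}{54(1+18t)}$ there, and $x$ separates them.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $U$ be $U_n$ or $U_*$, with $n=6$ in the latter case, and let $L\subset\C^2$ be a curve isomorphic to $\C^1$. Then $L\cdot U$ equals $2$ if $L$ is an axis, $n$ if $L=\{y=\alpha\}$ with $\alpha\neq0$, and $n+2$ if $L=\{x=\alpha\}$ with $\alpha\neq0$. In all other cases $L\cdot U\geq2n+2$.
\end{lemma}

\begin{proof}
Let $f$ be an equation of $L$. Then $L\cdot U$ is the number of zeros of $f(x(t),y(t))$ in $\C^*$, which settles the first three cases. In the remaining ones $x$ and $y$ are non-constant on $L\cong\C^1$, so both are finite morphisms on $L$. Thus $f$ has positive degrees $d_x$ and $d_y$ in $x$ and $y$, and both leading coefficients are constants. It follows that $f(x(t),y(t))$ has a pole of order $d_x(n+2)$ at $\infty$ and a pole of order $d_yn$ at $0$. So it has at least $2n+2$ zeros.
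\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed curves are sporadic by \ref{lem:emb} and \ref{lem:lines}. By \ref{thm:KPR}, \ref{lem:quoted}(a), \ref{prop:binomial}, \ref{prop:reg} and \ref{prop:obs}, every sporadic curve is equivalent to one of them.

Consider an automorphism of $\C^2$ which maps a listed curve onto a listed curve. By \ref{lem:lines} both curves have the same $n$, and the automorphism preserves the pencils $x=\mathrm{const}$ and $y=\mathrm{const}$ together with the axes. So it is diagonal. It acts on the parameter by $t\mapsto\alpha t$, because $x$ has its only pole at $t=\infty$. For $A=1+a_1t+a_2t^2$ the ratio $a_1^2/a_2$ is therefore preserved. It equals $2$ for $U_n$ and $3$ for $U_*$, so the two curves coincide. As $a_1\neq0$, we get $\alpha=1$, and the automorphism is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
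Starting from coordinates as in \ref{thm:KPR}, we reached the normal form by affine changes only. These preserve $\ti j$ and $\gamma$. For $U_*$ the values are given by \ref{prop:reg}. For $U_n$ we have $xy=1+4t^4$, and \eqref{eq:A} and \eqref{eq:B} give $\sum v(u-1)=\xi(n-1)+4$, the sum being taken over the higher pairs.

If $n\geq6$ then $q=4$, $J=\xi=0$ and $\{g,\ti g\}=\{2,4\}$. So the higher pairs are $\binom21$ and $\binom41$. If $n=4$ then $1/y=t^4+2t^5+\ldots$, so $q=5$, $J=1$ and $\xi=-1$. The only higher pair is then $\binom21$. In both cases \eqref{eq:A} gives $\gamma=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
The normal forms are defined over $\Q$. So the unique automorphism given by \ref{thm:main} is fixed by all automorphisms of the field $\C$ over $\Bbbk$. Its coefficients, and those of its inverse, therefore lie in $\Bbbk$.
\end{proof}

\end{document}
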